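\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spin-Boson models on world lines without ultraviolet cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the ultraviolet cutoff from a model of finitely many qubits, each coupled to a scalar field at one moving point of a four dimensional globally hyperbolic spacetime. This is the point-like Unruh-DeWitt detector, and for one qubit at rest it is the three dimensional Spin-Boson model. After a multiplicative renormalisation of the energy gaps, the scattering operators converge strongly, up to a phase, to a unitary operator. This holds for arbitrary world lines and smooth switching functions, as long as the Kondo parameter stays below 1. The limit is exactly causal, it depends on the gap at every admissible coupling strength, and it reproduces the Unruh-DeWitt response function at weak coupling.
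\end{abstract}

\section{Introduction}
The subject of this paper is a qubit coupled to a relativistic scalar field at a single point. If the point is at rest, this is the three dimensional Spin-Boson model without ultraviolet cutoff. If it moves, this is the particle detector of Unruh and DeWitt \cite{Unruh,DeWitt}, the standard probe of quantum fields on curved spacetimes.

Dam and M\o ller \cite{DM} proved that subtracting the self-energy does not give a useful model: the energy gap of the qubit drops out as the cutoff is removed. Less singular form factors were renormalised in \cite{HLV} and \cite{ALLV}. For singular time independent form factors, Hamiltonians were constructed in \cite{FHV1,FHV2} by a non-unitary dressing and a change of Hilbert space. In the literature on detectors one often gives the qubit a spatial extension. The model is then well defined \cite{DBM,TG}, but it is neither causal nor covariant \cite{RPM,PF}. Point-like qubits are usually treated at low orders of perturbation theory, see e.g. \cite{LS}. Exact solutions are available for qubits without a gap \cite{Landulfo}, for instantaneous couplings \cite{PM} and for oscillators \cite{LH}. To our knowledge, the time evolution of a moving point-like qubit with a gap has not been constructed.

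We give such a construction. To describe it, consider one qubit on a world line with proper time $\tau$, and let $\varphi_\Lambda(\tau)$ be the field on the world line with frequencies cut off at $\Lambda$. In the interaction picture of the field our Hamiltonian is
\begin{equation}\label{eq:intro}
\Lambda^{\alpha(\tau)}\eta(\tau)\sigma_z+\lambda(\tau)\sigma_x\varphi_\Lambda(\tau),\qquad \alpha(\tau)=\frac{\lambda(\tau)^2}{2\pi^2},
\end{equation}
where $\lambda$ is a smooth switching function and $2\eta$ is the renormalised gap. The only change to the usual model is the factor $\Lambda^{\alpha(\tau)}$, which equals 1 when the coupling is off. For the form factor $g\omega^{-1/2}$ of \cite{DM} one has $\alpha=8\pi g^2$. Assuming $\alpha<1$, we prove the following.
\begin{enumerate}
\item The scattering operator converges strongly, up to a phase, to a unitary operator on the original Hilbert space. The limit does not depend on the shape of the cutoff. We allow any number of qubits, any disjoint timelike world lines, and any quasi-free Hadamard state on a globally hyperbolic spacetime.

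\item The limit is exactly causal. In particular, no qubit is affected by what happens outside its causal past. This gives a cutoff-free and non-perturbative model of Fermi's two-atom problem \cite{Fermi,BY} with two-level atoms.

\item The gap survives. At weak coupling the excitation probability is given to leading order by the Unruh-DeWitt response function. At every coupling, a gap acting for a short time $\ell$ flips $\sigma_x$ with probability proportional to $\eta^2\ell^{2-2\alpha}$.
\end{enumerate}
There are also two smaller results. Without the factor $\Lambda^{\alpha}$, the triviality found in \cite{DM} persists for moving qubits. With it, the dressed Hamiltonian of any number of qubits at rest converges in strong resolvent sense.

The factor $\Lambda^\alpha$, the threshold $\alpha=1$ and the short time law are known in physics for the stationary Ohmic Spin-Boson model, through its relation to the Kondo problem and to a gas of alternating charges \cite{AYH,Leggett}. For $\alpha<1/2$ the attraction between two such charges is integrable, as in the finite regime of the sine-Gordon model, which was treated in real time in \cite{BR}. As $\alpha$ approaches 1, more and more orders of perturbation theory diverge. The Euclidean boundary sine-Gordon model was renormalised in the corresponding range by cumulant estimates in \cite{LRV}.

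We also estimate cumulants, using the familiar organisation of point configurations into trees (see e.g. \cite{HS}). We do so on a complex time contour, and only to finite order on short time intervals. The short intervals are then put together in the spirit of \cite{Davie}. This is possible because the field in one interval almost commutes with the whole evolution before it. The passage to general spacetimes uses the influence functional of \cite{FV} and Bogoliubov's causal factorisation (see \cite{BF}).

\section{Notation and preliminaries}
Inner products are antilinear in the first argument. For a separable Hilbert space $\cH$ we write $\cF_b(\cH)$ for the bosonic Fock space, $\Omega$ for the vacuum and $\varphi(f)$ for the closure of $a(f)+a^\dagger(f)$. The exponential vectors $\Exp(h)=\sum_n h^{\otimes n}/\sqrt{n!}$ satisfy $\langle \Exp(h),\Exp(h')\rangle=e^{\langle h,h'\rangle}$, and they form a total set when $h$ runs through a dense subset of $\cH$. We have
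\begin{equation}\label{eq:Weyl}
e^{-i\varphi(f)}e^{-i\varphi(f')}=e^{-i\Im\langle f,f'\rangle}e^{-i\varphi(f+f')},\qquad
e^{-i\varphi(f)}\Exp(h)=e^{-\|f\|^2/2-i\langle f,h\rangle}\Exp(h-if).
\end{equation}
Let $\sigma_x,\sigma_z$ be the real Pauli matrices. For $\sigma=\pm1$ we fix unit vectors $e_\sigma$ with $\sigma_xe_\sigma=\sigma e_\sigma$ and $\sigma_ze_\sigma=e_{-\sigma}$.

We write $A\doteq B$ if two operators differ by a factor of modulus one. Unitaries $A_\Lambda$ \emph{converge up to a phase} to $A$ if $e^{i\vartheta_\Lambda}A_\Lambda\to A$ strongly as $\Lambda\to\infty$ for some real $\vartheta_\Lambda$. The limit is an isometry.

\begin{lemma}\label{lem:phase}
Let unitaries $A_\Lambda$ and $B_\Lambda$ converge up to a phase to $A$ and $B$.
\begin{enumerate}
\item[\textup{(1)}] $A_\Lambda B_\Lambda$ converges up to a phase to $AB$. If $A$ is unitary, $A_\Lambda^*$ converges up to a phase to $A^*$.
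\item[\textup{(2)}] If $e^{i\vartheta_\Lambda}A_\Lambda$ and $e^{i\vartheta'_\Lambda}A_\Lambda$ both converge strongly, then $e^{i(\vartheta_\Lambda-\vartheta'_\Lambda)}$ converges.
\item[\textup{(3)}] If $A_\Lambda^*$ converges up to a phase, then $A$ is unitary.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is standard. For (2), apply both families to a unit vector and take the inner product. For (3), apply (1) and (2) to $A_\Lambda A_\Lambda^*=1$.
\end{proof}

Let $w$ be a function on the subsets of a finite set $X$ with $w(\emptyset)=1$. Its cumulant is
\[
w^T(X)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{Y\in\pi}w(Y),
\]
where $\pi$ runs through the partitions of $X$. We use two standard facts. Replacing $w$ by $w^T$ in an exponential generating series gives the logarithm of the series. Also, $w^T(X)=0$ if there is a set $\emptyset\ne u\subsetneq X$ with $w(Y)=w(Y\cap u)w(Y\setminus u)$ for all $Y\subset X$.

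\section{The Spin-Boson model on world lines}
Let $\cM$ be a globally hyperbolic spacetime, and let $\gamma_1,\dots,\gamma_N$ be disjoint, smooth, future directed timelike curves parametrised by proper time. The field along $\gamma_j$ is $\varphi(v_j(\tau))$, where $v_j$ is an $\cH$-valued distribution. We write $v_j(\psi)=\int\psi(\tau)v_j(\tau)d\tau$ and $W_{jk}(\tau,\tau')=\langle v_j(\tau),v_k(\tau')\rangle$. The following is assumed throughout.
\begin{enumerate}
\item[(H1)] For $j\neq k$, $\Im W_{jk}$ vanishes where $\gamma_j(\tau)$ and $\gamma_k(\tau')$ are spacelike separated.
\item[(H2)] Every proper time on $\gamma_j$ lies in a bounded open interval $J$ such that
\[
W_{jj}(\tau,\tau')=(2\pi)^{-2}\big(0+i(\tau-\tau')\big)^{-2}+R(\tau,\tau')\quad\text{on }J\times J,\qquad R\in L^1(J\times J).
\]
\end{enumerate}
We call such intervals \emph{short}. Appendix \ref{app} shows that (H1) and (H2) hold for the Klein-Gordon field in any quasi-free Hadamard state when $\dim\cM=4$.

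For qubits at rest at distinct points $x_j\in\RR^3$ in the Minkowski vacuum, $\cH=L^2(\RR^3)$ and
\begin{equation}\label{eq:rest}
v_j(\tau)(k)=(16\pi^3\omega(k))^{-1/2}e^{i\omega(k)\tau-ik\cdot x_j},\qquad \omega(k)=\sqrt{m^2+|k|^2},\quad m\ge0.
\end{equation}
Here every bounded interval is short, because $R$ is the Fourier transform of the square integrable function $(2\pi)^{-2}\big((\omega^2-m^2)_+^{1/2}-\omega\big)$ on $(0,\infty)$.

A \emph{mollifier} is a real $\rho\in C_c^\infty(\RR)$ with $\int\rho=1$ and $\iint\rho(u)\rho(u')\log|u-u'|\,du\,du'=0$. The last condition only fixes the unit of $\Lambda$, as it can be achieved by a dilation. Put $\rho_\Lambda=\Lambda\rho(\Lambda\,\cdot)$ and $v_{j,\Lambda}=\rho_\Lambda*v_j$. In (\ref{eq:rest}) this multiplies the form factor by the cutoff function $\hat\rho(\omega/\Lambda)$.

A \emph{coupling} is a family $c=(\lambda_j,\eta_j)_{j=1}^N$ of real compactly supported functions of proper time, where $\lambda_j$ is smooth and $\eta_j$ is a finite sum of smooth functions times indicator functions of intervals. Its support is $\supp c=\bigcup_j\gamma_j(\supp\lambda_j\cup\supp\eta_j)$. We call $c$ \emph{subcritical} if $\alpha_j:=\lambda_j^2/(2\pi^2)<1$ everywhere for all $j$. On $(\CC^2)^{\otimes N}\otimes\cF_b(\cH)$ define
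\begin{equation}\label{eq:H}
H_{j,\Lambda}(\tau)=\Lambda^{\alpha_j(\tau)}\eta_j(\tau)\sigma_z^{(j)}+\lambda_j(\tau)\sigma_x^{(j)}\varphi(v_{j,\Lambda}(\tau)).
\end{equation}

Let $T$ be a time function, that is, a continuous function on $\cM$ which increases strictly along future directed causal curves. The scattering operator $S_\Lambda(c)$ is the exponential of $-i\sum_j\int H_{j,\Lambda}(\tau)d\tau$, with factors ordered by the value of $T(\gamma_j(\tau))$. This is an ordinary unitary propagator. Indeed, restrict the world lines to compact pieces containing $\supp c$. The proper times $\tau_j$ reached at a given level of $T$ are Lipschitz functions of their sum $s$, and $S_\Lambda(c)$ is generated by $\sum_j\tau_j'(s)H_{j,\Lambda}(\tau_j(s))$. For each $t$ we have
\begin{equation}\label{eq:split}
S_\Lambda(c)=S_\Lambda^{>t}(c)\,S_\Lambda^{<t}(c),
\end{equation}
with unitary factors that depend only on the restrictions of $c$ to $\{T>t\}$ and $\{T<t\}$.

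Expanding in the bounded terms of (\ref{eq:H}) gives a sum over spin paths $\sigma=(\sigma_j(\tau))$, which take the values $\pm1$ and have finitely many jumps. Fix the initial values. Let $P_\Lambda$ be the finite complex measure which gives a jump of $\sigma_j$ at $\tau$ the weight $-i\Lambda^{\alpha_j(\tau)}\eta_j(\tau)d\tau$. By (\ref{eq:Weyl}),
\begin{equation}\label{eq:path}
S_\Lambda(c)\,e_{\sigma(-\infty)}\otimes\Phi=\int e_{\sigma(\infty)}\otimes e^{-i\Im A(\sigma)}e^{-i\varphi(F(\sigma))}\Phi\;dP_\Lambda(\sigma),
\end{equation}
where $F(\sigma)=\sum_j\int\lambda_j\sigma_jv_{j,\Lambda}\,d\tau$ and
\[
A(\sigma)=\sum_{j,k}\iint_{T(\gamma_j(\tau))>T(\gamma_k(\tau'))}(\lambda_j\sigma_j)(\tau)\,(\lambda_k\sigma_k)(\tau')\,\langle v_{j,\Lambda}(\tau),v_{k,\Lambda}(\tau')\rangle\,d\tau\,d\tau' .
\]
For $\Phi=\Exp(h)$ the Fock space vector in (\ref{eq:path}) is $e^{-A-i\langle F,h\rangle}\Exp(h-iF)$.

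For $N=1$ we drop the index $j$ and put $f_\Lambda(\tau)=2\int_{-\infty}^\tau\lambda(u)v_\Lambda(u)du$. If $\eta=0$, the evolution up to time $\tau$ is a phase times $e^{-i\sigma_x\varphi(f_\Lambda(\tau))/2}$. Hence
\begin{equation}\label{eq:dress}
S_\Lambda(c)\doteq e^{-i\sigma_x\varphi(f_\Lambda(\infty))/2}\,U_\Lambda(\infty,-\infty),
\end{equation}
where $U_\Lambda(t,s)$ is the propagator generated by the bounded selfadjoint operators
\begin{equation}\label{eq:V}
V_\Lambda(\tau)=\Lambda^{\alpha(\tau)}\eta(\tau)\,\sigma_ze^{-i\sigma_x\varphi(f_\Lambda(\tau))}.
\end{equation}

\section{Results}
Our main result is the existence of the point-like model.

\begin{theorem}\label{thm:main}
For every subcritical coupling $c$ there is a unitary $S(c)$ such that $S_\Lambda(c)$ converges up to a phase to $S(c)$. Up to a phase, $S(c)$ is independent of the mollifier and of the time function.
\end{theorem}

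Note that the renormalisation in (\ref{eq:H}) does not involve the metric, the mass, the state or the acceleration. In the next theorem $J^-(B)$ is the causal past of a set $B$.

\begin{theorem}\label{thm:causal}
Assume that all couplings at which $S$ is evaluated below are subcritical.
\begin{enumerate}
\item[\textup{(1)}] $S(c)$ lies in the von Neumann algebra generated by the qubit matrices and the operators $e^{i\varphi(v_j(\psi))}$, with $\psi$ real and supported in any given neighbourhood of $\supp\lambda_j$.
\item[\textup{(2)}] If $\supp c_+\cap J^-(\supp c_-)=\emptyset$, then
\[
S(c+c_++c_-)\doteq S(c+c_+)\,S(c)^*\,S(c+c_-).
\]
\item[\textup{(3)}] If $\supp(c'-c)$ does not meet $J^-(\gamma_1(\supp\lambda_1\cup\supp\eta_1))$, then $S(c')^*OS(c')=S(c)^*OS(c)$ for every observable $O$ of the first qubit.
\end{enumerate}
\end{theorem}

Part (3) is the statement relevant to Fermi's problem. Suppose that no signal from the coupling region of a second qubit can reach the coupling region of the first. Then the final state of the first qubit is exactly what it would be without the second, for every initial state of the whole system.

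The next two theorems show that the limit depends on the gap.

\begin{theorem}\label{thm:weak}
Let $N=1$ and $\lambda,\eta\in C_c^\infty$. Let $p(r)$ be the probability of $\sigma_z=1$ in the state $S(r\lambda,\eta)\,\xi\otimes\Omega$, where $\xi$ is a unit vector with $\sigma_z\xi=-\xi$. Then
\[
\lim_{r\to0}\frac{p(r)}{r^2}=\iint\lambda(\tau)\lambda(\tau')\,e^{-2i\int_{\tau'}^{\tau}\eta}\;W(\tau,\tau')\,d\tau\,d\tau'.
\]
\end{theorem}

If $\eta$ is constant on an interval containing $\supp\lambda$, the right hand side is the Unruh-DeWitt response function at the gap $2\eta$.

\begin{theorem}\label{thm:short}
Let $N=1$, let $\lambda$ be supported in a short interval $J$ with $\alpha<1$, and let $s\in J$, $\eta_0\in\RR$. Let $p_\ell$ be the probability of $\sigma_x=-\sigma$ in the state $S(\lambda,\eta_01_{[s,s+\ell]})\,e_\sigma\otimes\Omega$. Then
\[
\lim_{\ell\downarrow0}\frac{p_\ell}{\ell^{2-2\alpha(s)}}=\eta_0^2\,C(\alpha(s)),\qquad C(\alpha)=\frac{\cos(\pi\alpha)}{(1-2\alpha)(1-\alpha)}>0,
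\]
where $C(1/2)=\pi$.
\end{theorem}

The constant $C(\alpha)$ diverges as $\alpha\uparrow1$. We make no claim about $\alpha\ge1$ in the renormalised model. The following analogue of \cite[Corollary 4.4]{DM} shows that the gap has to be renormalised, however weak the coupling.

\begin{proposition}\label{prop:trivial}
Let $N=1$, let $\lambda$ be supported in a short interval, and assume $\lambda\neq0$ almost everywhere on $\{\eta\ne0\}$. If the factor $\Lambda^{\alpha(\tau)}$ is omitted from \textup{(\ref{eq:H})}, the scattering operator converges up to a phase to $e^{-i\sigma_x\varphi(v(\lambda))}$, which is independent of $\eta$.
\end{proposition}

Finally we return to time independent Hamiltonians.

\begin{corollary}\label{cor:ham}
Let $v_j$ be given by \textup{(\ref{eq:rest})}, let $\lambda_j,\eta_j$ be real constants with $\alpha_j<1$, and put
\[
H_\Lambda=d\Gamma(\omega)+\sum_{j=1}^N\Big(\Lambda^{\alpha_j}\eta_j\sigma_z^{(j)}+\lambda_j\sigma_x^{(j)}\varphi(v_{j,\Lambda}(0))\Big).
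\]
There are unitaries $D_\Lambda$, independent of the $\eta_j$, and real numbers $E_\Lambda$ such that $D_\Lambda^*H_\Lambda D_\Lambda-E_\Lambda$ converges in strong resolvent sense to a selfadjoint operator $H$. For $N=1$, the probability of $\sigma_x=-\sigma$ in the state $e^{-itH}e_\sigma\otimes\Omega$ is $(\eta^2C(\alpha)+o(1))\,t^{2-2\alpha}$ as $t\downarrow0$.
\end{corollary}

We do not study the spectrum of $H$, and in particular we do not prove a lower bound.

\section{Proof of the main technical result}\label{sec:tech}
In this section $N=1$, and $v$ is the \emph{reference field}
\[
v^0(\tau)(k)=(2\pi)^{-1}\sqrt k\,e^{ik\tau},\qquad \cH=L^2(0,\infty),
\]
for which $R=0$. We fix real $\lambda,\eta\in C_c^\infty(\RR)$ with $\kappa:=1-\max\alpha>0$ and put $g=\lambda/\pi$, so that $g^2=2\alpha$.

We compare two regularisations, given by mollifiers $\rho^1,\rho^2$ and cutoffs $\Lambda_1,\Lambda_2\in[1/\eps,2/\eps]$. The corresponding objects carry an index $a,b\in\{1,2\}$. The number $\eps>0$ is small, and all times lie in a fixed compact interval containing the supports of $\lambda$ and $\eta$. Constants implicit in $\lesssim$ do not depend on $\eps$, on the cutoffs or on the times. They may depend on the order of an expansion and on fixed exponents. We write $\Psi=e_\sigma\otimes\Omega$.

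\begin{theorem}\label{thm:tech}
There is $\nu_0\in(0,1)$ such that for all $s\le t$ one can find $\vartheta\in\RR$ with
\[
\|(U_1(t,s)-e^{i\vartheta}U_2(t,s))\,e_\sigma\otimes\Omega\|\lesssim\eps^{\nu_0},\qquad\sigma=\pm1.
\]
\end{theorem}

We begin with the covariance. Let $L(\tau)=-\log(i\tau)$, which is holomorphic outside $i[0,\infty)$. Let $L_{ab}$ be the convolution of $L$ with $\rho^a_{\Lambda_a}*\rho^b_{\Lambda_b}(-\,\cdot)$. The latter function is supported in $[-r_0\eps,r_0\eps]$ for a constant $r_0$. We have $(2\pi)^2\langle v_a(\tau),v_b(\tau')\rangle=-L_{ab}''(\tau-\tau')$, and the normalisation of the mollifiers gives $L_{aa}(0)=\log\Lambda_a$. Therefore
\begin{equation}\label{eq:K}
K_{ab}(\tau,\tau'):=\langle f_a(\tau),f_b(\tau')\rangle=\iint L_{ab}(u-u')\,d\mu_\tau(u)\,d\mu_{\tau'}(u'),
\end{equation}
where the measure $\mu_\tau$ is defined by
\begin{equation}\label{eq:mu}
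\int\psi\,d\mu_\tau=\int_{-\infty}^\tau g\psi'\,du=g(\tau)\psi(\tau)-\int_{-\infty}^\tau g'\psi\,du .
\end{equation}
On $\Sigma_0=\{\Im\tau\le(|\Re\tau|-r_0\eps)_+\}$ the function $L_{ab}$ is smooth, and it is holomorphic in the interior. For $\tau\in\Sigma_0$ and $j\ge1$ it satisfies
\begin{equation}\label{eq:L}
\big|L_{ab}(\tau)+\log(|\tau|+\eps)\big|\lesssim1,\qquad |L_{ab}^{(j)}(\tau)|\lesssim\frac1{(|\tau|+\eps)^{j}},\qquad |L_{ab}(\tau)-L_{a'b'}(\tau)|\lesssim\frac{\eps}{|\tau|+\eps}.
\end{equation}
For $|\tau|\ge2r_0\eps$ this follows from the bounds on the derivatives of $L$. For smaller $\tau$, rescale by $\eps$ and let the derivatives act on the mollifiers.

\begin{lemma}\label{lem:entire}
Let $M\in\NN$ and $0<\theta\le1/2$. There are entire functions $\widetilde L_{ab}$ which satisfy \textup{(\ref{eq:L})} on $\Sigma=\{\Im\tau\le\theta|\Re\tau|\}$ and $|\widetilde L_{ab}-L_{ab}|\lesssim\theta^M$ on $\RR$. The constants do not depend on $\theta$.
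\end{lemma}
\begin{proof}
Let $k(u)$ be a polynomial times $e^{-u^2}$, with integral 1 and vanishing moments of orders $1,\dots,M-1$. Put $h=\theta\eps$, $k_h=h^{-1}k(\cdot/h)$ and $\widetilde L_{ab}(\tau)=\int_\RR L_{ab}(u)k_h(\tau-u)du$. Taylor's formula gives the estimate on $\RR$.

Let $\tau=x+iy\in\Sigma$. Move the contour to $\Im u=y$ if $y\le0$, and to $\Im u=(y/|x|)(|\Re u|-r_0\eps)_+$ if $y>0$. The new contour lies in $\Sigma_0$, has slope at most $1/2$, and its point with real part $x$ is within $r_0h$ of $\tau$. With $d=|\Re u-x|/h$ we therefore have $|k_h(\tau-u)|\lesssim h^{-1}e^{-d^2/4}$ on it. Moreover $(|u|+\eps)/(|\tau|+\eps)$ and its inverse are $\lesssim1+d$. So each bound in (\ref{eq:L}) passes from $L_{ab}$ to $\widetilde L_{ab}$.
\end{proof}

The next lemma contains the cancellations which are needed for $\alpha\ge1/2$. For $s<t$ and $0<\theta\le 1/2$ consider the two arcs
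\[
\Gamma_\pm=\{\tau\pm i\theta\min(\tau-s,t-\tau)\mid s<\tau<t\}.
\]
Define an order $\prec$ on their union by running through $\Gamma_+$ from $s$ to $t$ and then through $\Gamma_-$ from $t$ to $s$. Let $K(x,y)=K(y,x)$ be a function of two distinct points. For a finite set $Y$, let the charges $q_x=\pm1$, $x\in Y$, alternate along $Y$, and put
\begin{equation}\label{eq:w}
w(Y)=\exp\Big(-\sum_{x,y\in Y,\ x\prec y}q_xq_yK(x,y)\Big)\quad\text{if $|Y|$ is even},\qquad w(Y)=0\quad\text{if $|Y|$ is odd}.
\end{equation}

\begin{lemma}\label{lem:cumulant}
Let $0\le\alpha_0\le1$ and $D(x,y)=|x-y|+\eps$. Assume that $K$ is holomorphic near every pair $x\prec y$ and that
\begin{equation}\label{eq:Kb}
|K+2\alpha_0\log D|\lesssim1,\qquad|\partial_xK|+|\partial_yK|\lesssim D^{-1},\qquad|\partial_x\partial_yK|\lesssim D^{-2}.
\end{equation}
Let $X$ be a set of $n$ points which meets both arcs. For $x\in X$ let $x_-$ be the next point of $X$ to the left on the same arc, or $s$ if there is none. Put $\delta_x=\min(\Re x-\Re x_-,\,t-\Re x)$. Then
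\[
|w^T(X)|\lesssim\theta^{-n\alpha_0}\prod_{x\in X}\delta_x^{-\alpha_0},
\]
with a constant depending only on $n$ and the constants in \textup{(\ref{eq:Kb})}.
\end{lemma}
\begin{proof}
\emph{Step 1: clusters.} Take a spanning tree of $X$ of minimal Euclidean length. Removing a longest edge splits $X$ into two parts. Repeat this in each part until only single points are left. The sets which occur, including $X$, are called clusters. Two clusters are nested or disjoint. We write $u^+$ for the parent of a cluster $u\neq X$, $x^+$ for the parent of $\{x\}$, and $x\vee y$ for the smallest cluster containing $x$ and $y$. For $|u|\ge2$ let $d(u)$ be $\eps$ plus the length of the edge removed from $u$. Then $d(u)\le d(u^+)$, and minimality of the tree gives
\begin{equation}\label{eq:ultra}
d(x\vee y)\le D(x,y)\le n\,d(x\vee y),\qquad x\ne y.
\end{equation}

Call a cluster \emph{pure} if it lies on one arc. A pure cluster $u$ is an interval of $(X,\prec)$. Otherwise some $y\notin u$ would lie between the ends $x,x'$ of an edge in $u$. Since $\theta\le1/2$, this gives $D(x,y)<D(x,x')\le d(u)$, contradicting (\ref{eq:ultra}). Let $\cP$ be the set of pure clusters with at least two points, and note that $X\notin\cP$. Let $b(u)$ be the leftmost point of a pure cluster $u$.

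\emph{Step 2: a deformation.} Let $\zeta=(\zeta_u)\in\CC^{\cP}$. For $x\ne y$ let $\{x\}=u_0\subset u_1\subset\dots\subset u_p$ be the pure clusters which contain $x$ but not $y$. With $[z]$ denoting the Dirac measure at $z$, put
\[
\pi_{x|y}=[b(u_p)]+\sum_{k=1}^p\zeta_{u_k}\cdots\zeta_{u_p}\big([b(u_{k-1})]-[b(u_k)]\big),\qquad K_\zeta(x,y)=\iint K\,d\pi_{x|y}\,d\pi_{y|x}.
\]
Define $w_\zeta(Y)$ by (\ref{eq:w}) with $K_\zeta$ in place of $K$, multiplied by $\zeta_u$ for each $u\in\cP$ such that $|Y\cap u|$ is odd. Then $w_\zeta$ is entire in $\zeta$, and it equals $w$ when all $\zeta_u=1$.

Suppose $\zeta_u=0$. We claim that $w_\zeta(Y)=w_\zeta(Y\cap u)w_\zeta(Y\setminus u)$ for all $Y\subset X$. Both sides vanish unless $|Y\cap u|$ and $|Y\setminus u|$ are even, so assume they are. For $y\notin u$, the measures $\pi_{x|y}$ and $\pi_{y|x}$ do not depend on $x\in u$. The charges in the interval $Y\cap u$ add up to zero, so the terms linking $Y\cap u$ to $Y\setminus u$ cancel. Removing an interval of even length does not disturb the alternation of the other charges. Finally, each cluster meets at most one of $Y\cap u$ and $Y\setminus u$ in an odd number of points. This proves the claim. Hence $w^T_\zeta(X)=0$ whenever one of the $\zeta_u$ vanishes.

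\emph{Step 3: a bound on a polydisc.} Put $r_u=d(u)/d(u^+)\le1$ for clusters $u\ne X$ with $|u|\ge2$, and let $|\zeta_u|\le r_u^{-\alpha_0}$ for $u\in\cP$. Fix $x\ne y$ and write $d=d(x\vee y)$. Then $|\zeta_{u_k}\cdots\zeta_{u_p}|\le d/d(u_k)$.

On the other hand, applying $[b(u_{k-1})]-[b(u_k)]$ to $K$ gives $O(d(u_k)/d)$, and applying such a difference in both variables gives the product of the two ratios. To see this, consider each ratio separately. If it is at least $1/(8n)$, no gain is needed in that variable, and (\ref{eq:Kb}) and (\ref{eq:ultra}) can be used at the two end points. If it is smaller, integrate the derivative along the arc. The piece of arc has length at most $d/4$, so $D\ge d/2$ along the way. It follows that
\[
K_\zeta(x,y)=-2\alpha_0\log d(x\vee y)+O(1).
\]

Let $|Y|$ be even, and let $Q_u$ be the total charge of $Y\cap u$. If $u$ splits into $u'$ and $u''$, then $2Q_{u'}Q_{u''}=Q_u^2-Q_{u'}^2-Q_{u''}^2$. Since $Q_X=0$,
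\[
\prod_{x,y\in Y,\ x\prec y}d(x\vee y)^{2\alpha_0q_xq_y}=\prod_{x\in Y}d(x^+)^{-\alpha_0}\prod_{u\ne X,\ |u|\ge2}r_u^{\alpha_0Q_u^2}.
\]
If $|Y\cap u|$ is odd, then $Q_u^2\ge1$, so the last product absorbs the prefactors $\zeta_u$. Thus $|w_\zeta(Y)|\lesssim\prod_{x\in Y}d(x^+)^{-\alpha_0}$, and therefore $|w_\zeta^T(X)|\lesssim\prod_{x\in X}d(x^+)^{-\alpha_0}$.

\emph{Step 4: conclusion.} By Step 2, $w_\zeta^T(X)/\prod_u\zeta_u$ is entire. The maximum principle on the polydisc gives
\[
|w^T(X)|\lesssim\prod_{x\in X}d(x^+)^{-\alpha_0}\prod_{u\in\cP}r_u^{\alpha_0}
=\prod_{\bar u}\Big(d(\bar u^+)^{-\alpha_0}\prod_{u\in\cP,\ u\subset\bar u}d(u)^{-\alpha_0}\Big),
\]
where $\bar u$ runs through the maximal pure clusters. The clusters $u\in\cP$ inside $\bar u$ correspond bijectively to the points $x\in\bar u\setminus\{b(\bar u)\}$ through $u=x\vee x_-$, and $n\,d(u)\ge\delta_x$. The cluster $\bar u^+$ contains a point of the other arc. So for $x=b(\bar u)$ we have $n\,d(\bar u^+)\ge|\Im x|\ge\theta\delta_x$. The lemma follows.
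\end{proof}

We apply this to the Dyson series on a small interval. Fix $\nu\in(0,1)$, assume $0<t-s\le\ell$, and put
\begin{equation}\label{eq:scales}
\ell=\eps^\nu,\qquad\theta=\ell^{\kappa/4},\qquad\beta=\ell^{3(1-\alpha(s))/4}.
\end{equation}
Let $U_a(t,s;z)$ be the propagator generated by $zV_a$. For real $z',z$ define
\[
Z_{ab}(z',z)=\langle U_a(t,s;z')\Psi,\,U_b(t,s;z)\Psi\rangle .
\]
Consider configurations $X$ of times $s<\tau_1<\dots<\tau_n<t$ and $s<\tau_1'<\dots<\tau'_{n'}<t$, ordered by $\tau_1\prec\dots\prec\tau_n\prec\tau'_{n'}\prec\dots\prec\tau_1'$. Give unprimed times the index $b$ and primed times the index $a$. For $x\prec y$ let $K(x,y)=\langle f(y),f(x)\rangle$, each $f$ carrying the index of its argument. By (\ref{eq:Weyl}) and (\ref{eq:V}),
\begin{equation}\label{eq:Z}
Z_{ab}(z',z)=\sum_{n',n\ge0}(iz')^{n'}(-iz)^n\int w(X)\prod_im_a(\tau_i')\,d\tau_i'\prod_im_b(\tau_i)\,d\tau_i,
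\end{equation}
where $w$ is given by (\ref{eq:w}) and $m_a(\tau)=\eta(\tau)\exp\big(\tfrac12g(\tau)^2\log\Lambda_a-\tfrac12K_{aa}(\tau,\tau)\big)$. This does not depend on $\sigma$.

From now on we read $Z_{ab}$ as a formal power series. Its logarithm is obtained by replacing $w$ by $w^T$ and dropping the constant term. We write it as
\begin{equation}\label{eq:logZ}
\log Z_{ab}(z',z)=\overline{E_a(z')}+E_b(z)+G_{ab}(z',z),\qquad E_b(z)=\log\langle\Psi,U_b(t,s;z)\Psi\rangle,
\end{equation}
where $G_{ab}=\sum_{n',n\ge1}G_{ab}^{n',n}z'^{n'}z^n$. All divergences are contained in $E_a$ and $E_b$:

\begin{lemma}\label{lem:G}
Let $k=n'+n$. There is $c_k>0$, depending only on $k$ and $\kappa$, such that
\[
|G_{ab}^{n',n}|\lesssim\beta^k,\qquad|G_{ab}^{n',n}-G_{a'b'}^{n',n}|\lesssim\theta^{-k}\eps^{c_k}.
\]
\end{lemma}
\begin{proof}
Replace $L_{ab}$ by $\widetilde L_{ab}$. To the right of $s$, replace $g$ and $\eta$ by their Taylor polynomials of degree $M$ at $s$. This changes $K$ by $O((\theta^M+\ell^M)|\log\eps|)$. Each factor of the integrand is bounded by a constant times a fixed negative power of $\eps$. So for $M$ large, $G_{ab}^{n',n}$ changes by $O(\eps^{k})$, which is negligible. We also take $M$ so large that $\theta^M\le\eps$, and we keep the names $K$ and $m_a$ for the modified functions.

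The integrand is now entire in the $k$ times. An iterated integral of an entire function from $s$ to $t$ does not depend on the path, as one checks on monomials. We move the unprimed times to $\Gamma_+$ and the primed times to $\Gamma_-$. In (\ref{eq:mu}) we integrate along $(-\infty,s]$ and then along the relevant arc. All differences $u-u'$ in (\ref{eq:K}) then lie in $\Sigma$. Indeed, either both paths lie on one graph of slope at most $\theta$, or $\Im u\le0\le\Im u'$.

We check (\ref{eq:Kb}) with $\alpha_0=\alpha(s)$. By Lemma \ref{lem:entire}, the terms of (\ref{eq:K}) containing $g'$ are $O(1)$. The remaining term is $(2\alpha(s)+O(\ell))\widetilde L(y-x)$, and $\ell|\log\eps|\lesssim1$. By (\ref{eq:mu}), a first derivative of $K$ is $O(D^{-1}+|\log\eps|)=O(D^{-1})$. The mixed derivative is $-g(x)g(y)\widetilde L''(y-x)$. So (\ref{eq:Kb}) holds. The same decomposition and $\widetilde L_{aa}(0)=\log\Lambda_a+O(\eps)$ give, on the arcs,
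\begin{equation}\label{eq:diff}
|m_a|\lesssim1,\qquad|m_1-m_2|\lesssim\eps|\log\eps|,\qquad|K_{ab}-K_{a'b'}|\lesssim\eps/D .
\end{equation}

Integrating the points of each arc from right to left, we find for $p\ge1$ with $p(1-\kappa)<1$ that
\begin{equation}\label{eq:Dir}
\int\prod_x\delta_x^{-p\alpha_0}\,d\Re x\lesssim\ell^{k(1-p\alpha_0)}.
\end{equation}
Lemma \ref{lem:cumulant} and the case $p=1$ give $|G_{ab}^{n',n}|\lesssim(\theta^{-1}\ell^{1-\alpha_0})^k\le\beta^k$.

For the second estimate put $d=\eps^{1/(2k^2+2)}$. Where all real parts are at least $d$ apart, (\ref{eq:Kb}) and (\ref{eq:diff}) show that the two integrands differ by $O(\eps d^{-k^2-1})=O(\eps^{1/2})$. The remaining set has measure $O(d)$. By Lemma \ref{lem:cumulant}, H\"older's inequality and (\ref{eq:Dir}) with a fixed $p>1$, it contributes $O(\theta^{-k}d^{1-1/p})$.
\end{proof}

Next we pass from formal series to the true propagator. Define vectors $\Psi_{a,n}$ by
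\[
\Psi_a(t;z)=e^{-i\Im E_a(z)}\,U_a(t,s;z)\Psi=\sum_{n\ge0}z^n\Psi_{a,n}.
\]
Since $E_a$ has no linear term, $\Psi_{a,0}=\Psi$ and $\Psi_{a,1}=-i\int_s^tV_a(\tau)\Psi\,d\tau$.

\begin{lemma}\label{lem:local}
There are $c_n'>0$, depending only on $n$ and $\kappa$, such that $\|\Psi_{a,n}\|\lesssim\beta^n$ and $\|\Psi_{1,n}-\Psi_{2,n}\|\lesssim\theta^{-n}\eps^{c_n'}$. For each $n_0$ there are real $\vartheta_a$, independent of $\sigma$, with
\[
\Big\|e^{-i\vartheta_a}U_a(t,s)\Psi-\sum_{n=0}^{n_0}\Psi_{a,n}\Big\|\lesssim\beta^{n_0+1}.
\]
\end{lemma}
\begin{proof}
Unitarity gives $Z_{aa}(z,z)=1$, so $2\Re E_a(z)=-G_{aa}(z,z)$. By (\ref{eq:logZ}),
\[
\langle\Psi_a(t;z'),\Psi_b(t;z)\rangle=\exp\big(G_{ab}(z',z)-\tfrac12G_{aa}(z',z')-\tfrac12G_{bb}(z,z)\big).
\]
Taking the coefficient of $(z'z)^n$ and using Lemma \ref{lem:G} proves the first two estimates.

Now let $t$ vary in $[s,s+\ell]$, drop the index $a$, and write $\Im E(z)=\sum_k\omega_kz^k$. With a dot for the derivative in $t$,
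\[
i\dot\Psi(t;z)=\Big(zV+\sum_k\dot\omega_kz^k\Big)\Psi(t;z),\qquad\dot E(z)=-iz\,\frac{\langle\Psi,V\Psi(t;z)\rangle}{\langle\Psi,\Psi(t;z)\rangle}.
\]
As $\|V\|\lesssim\eps^{-1}$, the second identity gives $|\dot\omega_k|\lesssim\eps^{-1}\beta^{k-1}$. For $n_1>n_0$ put $\Phi=\sum_{n\le n_1}\Psi_n$ and $\vartheta=\sum_{k\le n_1}\omega_k$. The first identity gives
\[
(V+\dot\vartheta)\Phi-i\dot\Phi=V\Psi_{n_1}+\sum_{\substack{k,n\le n_1\\ k+n>n_1}}\dot\omega_k\Psi_n=O(\eps^{-1}\beta^{n_1}).
\]
The operator $V+\dot\vartheta$ is selfadjoint, so Duhamel's formula yields $\|e^{-i\vartheta}U(t,s)\Psi-\Phi\|\lesssim\eps^{-1}\beta^{n_1}$. Since $\beta\le\eps^{3\nu\kappa/4}$, this is $O(\beta^{n_0+1})$ when $n_1$ is large.
\end{proof}

So far the propagators have acted on the vacuum. Locality lets us replace the vacuum by the state produced by the earlier evolution.

\begin{lemma}\label{lem:past}
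Let $s_0\le s\le t$, $\vartheta\in\RR$ and $\Delta=U_1(t,s)-e^{i\vartheta}U_2(t,s)$. Then
\[
\|\Delta\,U_2(s,s_0)\Psi\|\lesssim\max_{\sigma'=\pm1}\|\Delta\,e_{\sigma'}\otimes\Omega\|+\eps^{\kappa/2}.
\]
\end{lemma}
\begin{proof}
On $\RR$ we have $\Im L=-\frac\pi2\operatorname{sgn}$. Hence $\Im L_{ab}''$ and $\Im(L_{12}-L_{22})$ vanish outside $(-r_0\eps,r_0\eps)$. Let $\tau\le s-r_0\eps$. By (\ref{eq:K}), the number $k_a=\Im\langle f_a(\tau'),f_2(\tau)\rangle$ does not depend on $\tau'\in[s,t]$, and $|k_1-k_2|\lesssim\eps$.

Consider matrix entries in the basis $e_{\pm1}$. They are operators on Fock space. In each term of the Dyson series for the entry $U_a(t,s)_{\sigma''\sigma'}$, the charges add up to $(\sigma'-\sigma'')/2$. By (\ref{eq:Weyl}), conjugation with $e^{\pm i\varphi(f_2(\tau))}$ therefore multiplies this entry by $e^{\mp i(\sigma'-\sigma'')k_a}$.

Let $B=1\otimes\Delta_{\sigma''\sigma'}^*\Delta_{\sigma''\sigma'}$. The two phases agree up to $O(\eps)$, so the conjugation changes $B$ by $O(\eps)$ in norm. Since $\|V_2\|\lesssim\eps^{\kappa-1}$, we get $\|[B,V_2(\tau)]\|\lesssim\eps^\kappa$. On the remaining interval $[s-r_0\eps,s]$ we use $\|[B,V_2(\tau)]\|\lesssim\eps^{\kappa-1}$. Integration in $\tau$ gives $\|[B,U_2(s,s_0)]\|\lesssim\eps^\kappa$. Thus
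\[
\|(1\otimes\Delta_{\sigma''\sigma'})U_2(s,s_0)\Psi\|^2=\langle\Psi,B\Psi\rangle+O(\eps^\kappa)=\|\Delta_{\sigma''\sigma'}\Omega\|^2+O(\eps^\kappa).
\]
Summing over the four entries proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Choose $n_0$ with $3\kappa(n_0+1)/4\ge2$, so that $\beta^{n_0+1}\le\ell^2$. The numbers $c_n'$ do not depend on $\nu$. We can therefore choose $\nu=\nu_0\le\kappa/4$ so small that $\theta^{-n}\eps^{c_n'}\le\ell^2$ for $1\le n\le n_0$. Divide $[s,t]$ into $O(1/\ell)$ intervals $[t_{i-1},t_i]$ of length at most $\ell$. By Lemmas \ref{lem:local} and \ref{lem:past} there are real $\vartheta_i$ with
\[
\big\|\big(U_1(t_i,t_{i-1})-e^{i\vartheta_i}U_2(t_i,t_{i-1})\big)U_2(t_{i-1},s)\Psi\big\|\lesssim\ell^2+\eps^{\kappa/2}\lesssim\ell^2 .
\]
Take $\vartheta=\sum_i\vartheta_i$. A telescoping sum and the unitarity of $U_1$ give the bound $O(\ell)=O(\eps^{\nu_0})$.
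\end{proof}

From now on we allow the mollifier to depend on $\Lambda$, provided it takes only finitely many values. Convergence for all such choices implies that the limit is independent of the mollifier.

\begin{corollary}\label{cor:ref}
For the reference field, $U_\Lambda(t,s)$ converges up to a phase to an isometry $U(t,s)$. On the vectors $e_{\pm1}\otimes\Omega$ the error is $O(\Lambda^{-\nu_0})$, uniformly in $s\le t$.
\end{corollary}
\begin{proof}
Sum the estimate of Theorem \ref{thm:tech} along $\Lambda=2^n$, and compare any other $\Lambda$ with a neighbouring power of 2. This gives the statement on $e_{\pm1}\otimes\Omega$.

Let $\psi$ be real and supported in an open interval disjoint from $\supp\lambda$. For large $\Lambda$, $e^{i\varphi(v^0(\psi))}$ commutes with $U_\Lambda(t,s)$. So we have convergence on $e_{\pm1}\otimes\Exp(iv^0(\psi))$ as well. For $h\in\cH$, the distribution $\langle h,v^0(\tau)\rangle$ is the boundary value of a function holomorphic in the upper half plane. It cannot vanish on an interval unless $h=0$. Hence the complex span of the $v^0(\psi)$ is dense. Since $\Exp$ is entire, the vectors $\Exp(iv^0(\psi))$ form a total set.
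\end{proof}

\section{Existence and causality in the general case}\label{sec:general}
We first treat one qubit and a short interval, by comparison with the reference field.

\begin{lemma}\label{lem:transfer}
Let $N=1$, let $c$ be subcritical, and let $\lambda$ be supported in a short interval $J$. Then $S_\Lambda(c)$ converges up to a phase to a unitary operator.
\end{lemma}
\begin{proof}
Fix the initial spin $\sigma_0$, and let $S^0_\Lambda$ be the scattering operator of the reference field with coupling $c$. Let $\Phi_\Lambda(\tau_1,\dots,\tau_k)$ be the vector obtained by inserting $\sigma(\tau_1)\cdots\sigma(\tau_k)$ in the formula (\ref{eq:path}) for $S^0_\Lambda\,e_{\sigma_0}\otimes\Omega$. For $\tau_1\le\dots\le\tau_k$ this amounts to replacing $U_\Lambda(\infty,-\infty)$ in (\ref{eq:dress}) by
\begin{equation}\label{eq:insert}
U_\Lambda(\infty,\tau_k)\,\sigma_x\,U_\Lambda(\tau_k,\tau_{k-1})\cdots\sigma_x\,U_\Lambda(\tau_1,-\infty).
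\end{equation}
In particular $\Phi_\Lambda(\tau_1,\dots,\tau_k)$ is a unit vector. Each propagator in (\ref{eq:insert}) converges up to a phase by Corollary \ref{cor:ref}, after splitting it at the discontinuities of $\eta$. Also $f_\Lambda(\infty)$ converges. Choose $\vartheta_\Lambda$ such that $e^{i\vartheta_\Lambda}S_\Lambda^0$ converges strongly. By Lemma \ref{lem:phase}, all the vectors $e^{i\vartheta_\Lambda}\Phi_\Lambda(\tau_1,\dots,\tau_k)$ converge.

Now consider the given field. The vectors $h$ for which $\langle h,v(\cdot)\rangle$ is locally integrable on $J$ form a dense subspace. Indeed, it contains $v(C_c^\infty(J))$ by (H2), and it contains the orthogonal complement of this space. Let $\Psi_h=e_{\sigma_0}\otimes\Exp(h)$ for such an $h$.

By (\ref{eq:path}), $\langle S_{\Lambda'}\Psi_h,S_{\Lambda}\Psi_h\rangle$ is an integral over two paths $\sigma'$ and $\sigma$. Its integrand is that of the reference field in the vacuum, multiplied by $e^{\|h\|^2+Q(\sigma',\sigma)}$. Here, with $R_{\Lambda'\Lambda}=(\rho_{\Lambda'}\otimes\rho_\Lambda)*R$,
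\begin{align*}
Q(\sigma',\sigma)={}&\iint\lambda(\tau)\lambda(\tau')\Big(\sigma'(\tau)\sigma(\tau')R_{\Lambda'\Lambda}-1_{\{\tau>\tau'\}}\big(\sigma(\tau)\sigma(\tau')R_{\Lambda\Lambda}+\sigma'(\tau)\sigma'(\tau')\overline{R_{\Lambda'\Lambda'}}\big)\Big)d\tau\,d\tau'\\
&+2i\int\lambda(\tau)\Big(\sigma'(\tau)\Re\langle h,v_{\Lambda'}(\tau)\rangle-\sigma(\tau)\Re\langle h,v_\Lambda(\tau)\rangle\Big)d\tau .
\end{align*}
This is a polynomial in the paths, and its coefficients converge in $L^1$ as $\Lambda,\Lambda'\to\infty$. Let $\|Q\|_1$ be the sum of their $L^1$ norms. Expanding the exponential gives
\begin{equation}\label{eq:transfer}
\langle S_{\Lambda'}\Psi_h,S_\Lambda\Psi_h\rangle=e^{\|h\|^2}\sum_{k\ge0}\frac{\{Q^k\}}{k!},
\end{equation}
where $\{\cdot\}$ replaces each monomial $\prod_i\sigma'(\tau_i')\prod_j\sigma(\tau_j)$ by $\langle\Phi_{\Lambda'}(\tau_1',\dots),\Phi_\Lambda(\tau_1,\dots)\rangle$. These inner products are bounded by 1, so $|\{Q^k\}|\le\|Q\|_1^k$. By dominated convergence, $\langle e^{i\vartheta_{\Lambda'}}S_{\Lambda'}\Psi_h,e^{i\vartheta_\Lambda}S_\Lambda\Psi_h\rangle$ has a limit as $\Lambda,\Lambda'\to\infty$. Hence $e^{i\vartheta_\Lambda}S_\Lambda\Psi_h$ is Cauchy, and $e^{i\vartheta_\Lambda}S_\Lambda$ converges strongly.

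It remains to prove unitarity. Let $\mathcal C$ be a conjugation on $\cH$. Together with complex conjugation on $\CC^2$, it induces a conjugation on the full space. This conjugation turns $S_\Lambda^*$ into the scattering operator of the field $\mathcal Cv(-\tau)$, with reflected coupling and mollifier. That field satisfies (H2) on $-J$. So $S_\Lambda^*$ converges up to a phase, and Lemma \ref{lem:phase} applies.
\end{proof}

We shall use the following consequence of (\ref{eq:split}). Suppose $c^+=c$ and $c^0=c^-$ on $\{T>t\}$, while $c^-=c$ and $c^0=c^+$ on $\{T<t\}$. Then
\begin{equation}\label{eq:bog}
S_\Lambda(c)=S_\Lambda(c^+)\,S_\Lambda(c^0)^*\,S_\Lambda(c^-).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The causal relation of $\cM$ is closed. So for $j\ne k$ the causally related pairs $(\gamma_j(\tau),\gamma_k(\tau'))$ in compact pieces of the world lines form a compact set. On this set $|T(\gamma_j(\tau))-T(\gamma_k(\tau'))|$ has a positive lower bound, and the sign of the difference does not depend on $T$. By (H1), $\Im\langle v_{j,\Lambda},v_{k,\Lambda}\rangle$ is supported within $O(1/\Lambda)$ of this set. By (\ref{eq:path}), any two time functions therefore give the same $S_\Lambda(c)$ for large $\Lambda$.

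Choose $\delta>0$ so small that, in every slab $\{t\le T\le t+3\delta\}$, the parts of $\supp c$ on different world lines are spacelike separated and each part lies in a short interval. Let $t=2\delta+\min T(\supp c)$. On the world lines choose smooth functions $\chi^\pm$ with values in $[0,1]$, equal to 1 where $\pm(T-t)\ge0$ and to 0 where $\pm(T-t)\le-\delta$. Then (\ref{eq:bog}) holds with $c^\pm=\chi^\pm c$ and $c^0=\chi^+\chi^-c$. These couplings are subcritical, $c^-$ and $c^0$ are supported in a slab, and $c^+$ starts at least $\delta$ later than $c$. Repeat the argument with $c^+$. After finitely many steps, $S_\Lambda(c)$ is a product of operators $S_\Lambda(c')^{\pm1}$ with $c'$ supported in a slab.

For such $c'$ and large $\Lambda$, (H1) and (\ref{eq:path}) show that $S_\Lambda(c')$ is the product of the scattering operators of the single qubits. The theorem follows from Lemmas \ref{lem:transfer} and \ref{lem:phase}.
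\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:causal}]
Part (1) follows from (\ref{eq:path}) and strong convergence.

Let $B_\pm$ be compact sets with $B_+\cap J^-(B_-)=\emptyset$. We construct a time function which is negative on $B_-$ and positive on $B_+$. Take a finite measure on $\cM$ with a smooth density which is positive exactly on the open set $\cM\setminus J^-(B_-)$. Let $T_1(x)$ be the measure of the chronological past of $x$. By global hyperbolicity $T_1$ is continuous \cite{Geroch}. It does not decrease along causal curves, it vanishes on $B_-$, and it is positive on $B_+$. So $T+aT_1-b$ works for suitable constants $a>0$ and $b$.

For (2), take $B_\pm=\supp c_\pm$ and pass to the limit in (\ref{eq:bog}) with $t=0$. For (3), take $B_+=\supp(c'-c)$ and $B_-=\gamma_1(\supp\lambda_1\cup\supp\eta_1)$. Then $S_\Lambda^{>0}(c)$ and $S_\Lambda^{>0}(c')$ commute with $O$, and $S_\Lambda^{<0}(c)=S_\Lambda^{<0}(c')$. The claim follows from (\ref{eq:split}) in the limit.
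\end{proof}

\section{Dependence on the gap}
In this section $N=1$ and $g=\lambda/\pi$. We write $L_\Lambda$ for the function $L_{aa}$ of Section \ref{sec:tech} with $\Lambda_a=\Lambda=1/\eps$.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Assume first that $\lambda$ is supported in a short interval, and let $\Psi_h$ be as in Lemma \ref{lem:transfer}. For a path $\sigma$ put $y=g\sigma/2$. The measure $dy$ consists of a bounded density and of atoms $\pm g(\tau_i)$, with alternating signs, at the jumps. For the reference field, integration by parts gives
\begin{align*}
A(\sigma)&=\tfrac14L_\Lambda'(0)\int g^2\,d\tau+\tfrac12\iint L_\Lambda(|\tau-\tau'|)\,dy(\tau)\,dy(\tau'),\\
\langle F(\sigma'),F(\sigma)\rangle&=\iint L_\Lambda(\tau-\tau')\,dy'(\tau)\,dy(\tau'),
\end{align*}
where $y'=g\sigma'/2$. The first term of $A$ is imaginary and independent of the path. We remove it by setting
\[
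B_\Lambda(r)=\exp\Big(\tfrac14r^2L_\Lambda'(0)\int g^2\,d\tau\Big)S_\Lambda(r\lambda,\eta).
\]
By (\ref{eq:path}), $B_\Lambda(r)\Psi_h$ extends to an entire function of $r$. We claim that it is bounded uniformly in $\Lambda$ for small complex $r$.

Its squared norm is an integral over two paths. The terms of the exponent which involve $R$ or $h$ are bounded. The diagonal terms $\frac12g(\tau_i)^2L_\Lambda(0)$ of $A$ cancel the powers of $\Lambda$ in the path measure. Let $d_i$ be the minimum of 1 and the distance from the $i$th jump to the other jumps of both paths. By (\ref{eq:L}), the functions $g(\tau)L_\Lambda(\pm(\tau-\tau_i))$ have supremum and total variation $O(1+|\log d_i|)$ on $\{|\tau-\tau_i|\ge d_i\}$. An alternating sum of their values obeys the same bound. Hence the rest of the exponent is at most a constant times $|r|^2\big(1+\sum_i(1+|\log d_i|)\big)$. For small $|r|$, the squared norm is therefore at most
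\[
\sum_{k\ge0}C_1^{k+1}\int_{\tau_1<\dots<\tau_k}\prod_{i=2}^k(\tau_i-\tau_{i-1})^{-1/2}\,d\tau_1\cdots d\tau_k ,
\]
where the times lie in a bounded interval and $C_1$ is independent of $\Lambda$. The $k$th integral is $O(C_2^k/\Gamma((k+3)/2))$, so the claim follows.

Note that $B(0)=B_\Lambda(0)$ acts only on the qubit. Cauchy's estimates, and the unitarity of $B_\Lambda(r)$ for real $r$, give the following as $r\to0$ through real values:
\begin{enumerate}
\item[(a)] $\limsup_\Lambda\|(B_\Lambda(r)-B(0))\Phi\|\to0$ for every vector $\Phi$.
\item[(b)] $\limsup_\Lambda\|(B_\Lambda(r)-B(0)-rB_\Lambda'(0))\,\xi'\otimes\Omega\|=o(r)$ for every $\xi'\in\CC^2$.
\end{enumerate}
With $u(\tau)=\exp(-i\sigma_z\int_{-\infty}^\tau\eta)$ we have
\begin{equation}\label{eq:first}
B_\Lambda'(0)\,\xi'\otimes\Omega=-i\int\lambda(\tau)\,u(\infty)u(\tau)^*\sigma_xu(\tau)\xi'\otimes v_\Lambda(\tau)\,d\tau ,
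\end{equation}
which converges as $\Lambda\to\infty$ because $\eta$ is smooth.

The reflection used in Lemma \ref{lem:transfer} shows that $B_\Lambda(r)^*$ has the same properties. Properties (a), (b) and the convergence of the derivative pass to products. The factorisation in the proof of Theorem \ref{thm:main} thus extends (b), with suitable phases, to arbitrary $\lambda$. The derivative is still given by (\ref{eq:first}), since at fixed $\Lambda$ the phases are $1+O(r^2)$. For $\xi'=\xi$ the zeroth order term has $\sigma_z=-1$, while (\ref{eq:first}) has $\sigma_z=1$. The norm of the latter tends to $\|v(\lambda e^{2i\int_{-\infty}^{\cdot}\eta})\|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
Consider first the reference field, with a smooth $\eta$ equal to $\eta_0$ near $s$. Let $I=[s',s'+\ell]$ be close to $s$, and write $\alpha_0=\alpha(s')$. Take $\eps=1/\Lambda=\ell^{2/\nu_0}$. We use Corollary \ref{cor:ref}, and Lemma \ref{lem:local} with $\nu=\nu_0/2$ and $n_0=1$. For a suitable choice of the phase of $U$ they give
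\begin{equation}\label{eq:st}
\|U(s'+\ell,s')\Psi-\Psi-\Psi_1\|\lesssim\ell^{3(1-\alpha_0)/2},\qquad\Psi_1=-i\int_IV_\Lambda(\tau)\Psi\,d\tau .
\end{equation}
By (\ref{eq:Weyl}), $\|\Psi_1\|^2=\eta_0^2\iint_{I\times I}e^{\Theta}d\tau\,d\tau'$, where
\[
\Theta=(\alpha(\tau)+\alpha(\tau'))\log\Lambda-\tfrac12\|f_\Lambda(\tau)-f_\Lambda(\tau')\|^2+i\Im\langle f_\Lambda(\tau)-f_\Lambda(\tau'),f_\Lambda(\tau')\rangle .
\]
We claim that
\[
\Theta=2\alpha(\tau')L_\Lambda(\tau-\tau')+O\big((|\tau-\tau'|+\eps)\log\Lambda\big).
\]
For the real part use (\ref{eq:K}), noting that $\mu_\tau-\mu_{\tau'}$ consists of two atoms and a part of mass $O(|\tau-\tau'|)$. For $\tau>\tau'$ the imaginary part is $-\int_{\tau'}^\tau\int_{-\infty}^{\tau'}g(u)g(u')\Im L_\Lambda''(u-u')\,du'\,du$. Only $u,u'$ within $r_0\eps$ of $\tau'$ contribute, so this equals $g(\tau')^2\Im L_\Lambda(\tau-\tau')+O(\eps)$. The case $\tau<\tau'$ follows by antisymmetry.

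The error term contributes $O(\ell^{3-2\alpha_0}\log\Lambda)$ to $\|\Psi_1\|^2$. In the main term we move $\tau$ to the lower semicircle over $I$, and write $\tau=s'+\ell x$, $\tau'=s'+\ell y$. After multiplication by $\ell^{2\alpha_0}$, the integrand is bounded by a constant times $|x-y|^{-2\alpha_0}$. This is integrable over the semicircle times $[0,1]$. Hence $\|\Psi_1\|\lesssim\ell^{1-\alpha_0}$, uniformly in $s'$. For $s'=s$, dominated convergence gives
\begin{equation}\label{eq:const}
\ell^{2\alpha_0-2}\|\Psi_1\|^2\to\eta_0^2\iint(i(x-y))^{-2\alpha_0}dx\,dy=\eta_0^2\,C(\alpha_0).
\end{equation}
To evaluate the integral, note that it is analytic in $\alpha_0<1$ and equals $2\cos(\pi\alpha_0)\int_0^1(1-u)u^{-2\alpha_0}du$ for $\alpha_0<1/2$. Let $\Pi$ be the projection onto $\sigma_x=-\sigma$. Since $\Pi\Psi=0$ and $\Pi\Psi_1=\Psi_1$, (\ref{eq:st}) and (\ref{eq:const}) prove the theorem for the reference field.

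For a general field we insert $\Pi$ in (\ref{eq:transfer}), with $h=0$ and $\Lambda'=\Lambda$. Both paths are then equal to $\sigma$ before $I=[s,s+\ell]$ and to $-\sigma$ after it. Substitute these values in $Q$ before expanding, and let $\Lambda\to\infty$. Then $Q$ is a polynomial in the values of the paths on $I$. Since $R\in L^1$, its non-constant coefficients have $L^1$ norm $o(1)$ as $\ell\to0$. The constant term is $o(1)$ too, because $Q$ vanishes when the two paths coincide.

Let $\tau_1,\dots,\tau_k\in I$. The factors of (\ref{eq:insert}) correspond to $k+1$ subintervals of $I$. By (\ref{eq:st}), the limit of each factor moves $\Psi$ by $O(\ell^{1-\alpha(s)})$, up to a phase. So $\lim_\Lambda\|\Pi\Phi_\Lambda(\tau_1,\dots,\tau_k)\|\lesssim(k+1)\ell^{1-\alpha(s)}$, with a constant independent of $k$. The terms with $k\ge1$ in (\ref{eq:transfer}) therefore add up to $o(\ell^{2-2\alpha(s)})$. The term with $k=0$ is the probability for the reference field.
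\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trivial}]
Without the factor $\Lambda^\alpha$ the operators $V_\Lambda(\tau)$ are uniformly bounded. For $\tau\neq\tau'$, (H2) and (\ref{eq:K}) give $\|f_\Lambda(\tau)-f_\Lambda(\tau')\|^2=2(\alpha(\tau)+\alpha(\tau'))\log\Lambda+O(1)$. For $\Phi=e_\sigma\otimes\Exp(h)$ we obtain
\[
|\langle V_\Lambda(\tau)\Phi,V_\Lambda(\tau')\Phi\rangle|=|\eta(\tau)\eta(\tau')|\,e^{\|h\|^2-\|f_\Lambda(\tau)-f_\Lambda(\tau')\|^2/2}\to0
\]
almost everywhere. So $Y_\Lambda(\tau)=\int_{-\infty}^\tau V_\Lambda(u)du$ converges strongly to 0. Differentiating $U_\Lambda(\infty,\tau)(1-iY_\Lambda(\tau))$ and integrating again gives
\[
U_\Lambda(\infty,-\infty)=1-iY_\Lambda(\infty)-\int U_\Lambda(\infty,\tau)V_\Lambda(\tau)Y_\Lambda(\tau)\,d\tau .
\]
This converges strongly to 1, and (\ref{eq:dress}) finishes the proof.
\end{proof}

\section{Proof of Corollary \ref{cor:ham}}
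\begin{lemma}\label{lem:group}
Let $K_\Lambda$ be selfadjoint operators on a separable Hilbert space. Assume that $e^{-itK_\Lambda}$ converges up to a phase to a unitary $U_t$ for every $t\in\RR$. Then there are real $E_\Lambda$ such that $K_\Lambda-E_\Lambda$ converges in strong resolvent sense to a selfadjoint $H$ with $e^{-itH}\doteq U_t$.
\end{lemma}
\begin{proof}
A weakly measurable unitary group on a separable Hilbert space is strongly continuous \cite[Theorem VIII.9]{RS}. This applies to $B\mapsto U_tBU_t^*$ on the Hilbert-Schmidt class. Fix a unit vector $\Phi$, and define $E_\Lambda$ by $\langle\Phi,\arctan(K_\Lambda-E_\Lambda)\Phi\rangle=0$. Let $\mu_\Lambda$ be the spectral measure of $K_\Lambda-E_\Lambda$ in $\Phi$. Then $|\hat\mu_\Lambda(t)|^2$ converges to the continuous function $|\langle\Phi,U_t\Phi\rangle|^2$.

Take any sequence $\Lambda_n\to\infty$. By L\'evy's continuity theorem, the symmetrisations of the $\mu_{\Lambda_n}$ are tight. So the $\mu_{\Lambda_n}$ are tight after suitable translations, and the choice of $E_\Lambda$ forces these translations to be bounded. Along a subsequence, $\hat\mu_{\Lambda_n}(t)$ thus converges to a limit which is nonzero for small $t$. Hence $e^{-it(K_{\Lambda_n}-E_{\Lambda_n})}$ converges strongly to a unitary for small $t$, and then for all $t$.

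The limit is a group $e^{-itH}\doteq U_t$. This relation determines $H$ up to an additive constant, which is fixed by $\langle\Phi,\arctan(H)\Phi\rangle=0$. So $H$ does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ham}]
Let $T$ be the Minkowski time. Choose a smooth $\chi:\RR\to[0,1]$ which is 0 on $(-\infty,-1]$ and 1 on $[0,\infty)$. For $t\ge0$ let $c_t$ be the coupling $(\lambda_j\chi(\tau)\chi(t-\tau),\,\eta_j1_{[0,t]}(\tau))_j$. Put $D_\Lambda=S_\Lambda^{<0}(c_0)$ and $D_\Lambda'=S_\Lambda^{>0}(c_0)$. These operators do not depend on the $\eta_j$, and they commute with every $\sigma_x^{(j)}$. Since $v_{j,\Lambda}(\tau)=e^{i\tau\omega}v_{j,\Lambda}(0)$, we have $S_\Lambda(c_t)=e^{itd\Gamma(\omega)}D_\Lambda'e^{-itH_\Lambda}D_\Lambda$. Thus
\[
D_\Lambda^*e^{-itH_\Lambda}D_\Lambda=S_\Lambda(c_0)^*\,e^{-itd\Gamma(\omega)}\,S_\Lambda(c_t).
\]
By Theorem \ref{thm:main} this converges up to a phase to a unitary, and so does its adjoint. Lemma \ref{lem:group} gives $E_\Lambda$ and $H$.

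Let $N=1$ and $t\le1$. The evolution after time $t$ commutes with $\sigma_x$, however the coupling is switched off. So the probability in question is the number $p_t$ of Theorem \ref{thm:short}, for $s=0$ and the switching function $\lambda\chi(\tau)\chi(1-\tau)$.
\end{proof}

\appendix
\section{Hadamard states}\label{app}
Let $\dim\cM=4$, and consider a quasi-free Hadamard state of the Klein-Gordon field with any mass and curvature coupling. The field is represented on a Fock space as $\varphi(\mathbf v(x))$, where $\mathbf v$ is an $\cH$-valued distribution on $\cM$. We use the following properties of the two-point function $\mathbf W(x,x')=\langle\mathbf v(x),\mathbf v(x')\rangle$.
\begin{enumerate}
\item[(a)] $\Im\mathbf W$ vanishes at spacelike separation.
\item[(b)] The wave front set of $\mathbf W$ consists of pairs of nonzero null covectors, with positive frequency in the first variable and negative frequency in the second \cite{Rad}. Correspondingly, the wave front set of $\mathbf v$ lies in one half of the null cone \cite{SVW}.
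\item[(c)] Near the diagonal and at timelike separation, $\mathbf W=(2\pi)^{-2}\Delta^{1/2}/\mathbf s+O(1+|\log|\mathbf s||)$. Here $\mathbf s$ is the squared geodesic distance, negative at timelike separation, and the van Vleck determinant $\Delta$ is smooth and equal to $1+O(|x-x'|^2)$ \cite{KW}.
\end{enumerate}

\begin{lemma}
The pull-backs $v_j=\mathbf v\circ\gamma_j$ exist and satisfy \textup{(H1)} and \textup{(H2)}.
\end{lemma}
\begin{proof}
No nonzero null covector annihilates a timelike vector. By (b) the pull-backs therefore exist, and $W_{jk}$ is the pull-back of $\mathbf W$. So (H1) follows from (a).

The function $\mathbf s(\gamma_j(\tau),\gamma_j(\tau'))$ is smooth and symmetric, so it equals $-(\tau-\tau')^2(1+O((\tau-\tau')^2))$. By (c), the identity in (H2) holds off the diagonal of a small square $J\times J$, with $R=O(1+|\log|\tau-\tau'||)$. The difference of its two sides is thus a distribution $B$ supported on the diagonal.

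Test $B$ with $\psi(\tau+\tau')\psi_0(\tau-\tau')e^{ik(\tau-\tau')}$, where $\psi_0=1$ near 0 and the product is supported in $J\times J$. The result is a polynomial in $k$. It tends to 0 as $k\to-\infty$. For $W_{jj}$ this follows from (b), for $(0+i(\tau-\tau'))^{-2}$ from its Fourier representation, and for $R$ from the Riemann-Lebesgue lemma. So the polynomial vanishes for every $\psi$, which means $B=0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ALLV} Alvarez B., Lill S., Lonigro D., Valent\'in Mart\'in J.: Renormalization of generalized spin-boson models with critical ultraviolet divergences. arXiv:2508.00803.

\bibitem{AYH} Anderson P.W., Yuval G., Hamann D.R.: Exact results in the Kondo problem II. Phys. Rev. B \textbf{1}, 4464 (1970).

\bibitem{BR} Bahns D., Rejzner K.: The quantum sine Gordon model in perturbative AQFT. arXiv:1609.08530.

\bibitem{BF} Brunetti R., Fredenhagen K.: Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds. Commun. Math. Phys. \textbf{208}, 623--661 (2000).

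\bibitem{BY} Buchholz D., Yngvason J.: There are no causality problems for Fermi's two-atom system. Phys. Rev. Lett. \textbf{73}, 613 (1994).

\bibitem{DM} Dam T.N., M\o ller J.S.: Asymptotics in Spin-Boson type models. Commun. Math. Phys. \textbf{374}, 1389--1415 (2020).

\bibitem{Davie} Davie A.M.: Differential equations driven by rough paths: an approach via discrete approximation. Appl. Math. Res. Express (2008).

\bibitem{DBM} De Bi\`evre S., Merkli M.: The Unruh effect revisited. Class. Quantum Grav. \textbf{23}, 6525 (2006).

\bibitem{RPM} de Ram\'on J., Papageorgiou M., Mart\'in-Mart\'inez E.: Relativistic causality in particle detector models: faster-than-light signalling and ``impossible measurements''. arXiv:2102.03408.

\bibitem{DeWitt} DeWitt B.S.: Quantum gravity: the new synthesis. In: General Relativity, an Einstein Centenary Survey. Cambridge University Press (1979).

\bibitem{FHV1} Falconi M., Hinrichs B., Valent\'in Mart\'in J.: Non-trivial renormalization of spin-boson models with supercritical form factors. arXiv:2508.00805.

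\bibitem{FHV2} Falconi M., Hinrichs B., Valent\'in Mart\'in J.: Wave function renormalization for particle-field interactions. arXiv:2603.07045.

\bibitem{Fermi} Fermi E.: Quantum theory of radiation. Rev. Mod. Phys. \textbf{4}, 87 (1932).

\bibitem{FV} Feynman R.P., Vernon F.L.: The theory of a general quantum system interacting with a linear dissipative system. Ann. Phys. \textbf{24}, 118--173 (1963).

\bibitem{Geroch} Geroch R.: Domain of dependence. J. Math. Phys. \textbf{11}, 437--449 (1970).

\bibitem{HS} Hairer M., Shen H.: The dynamical sine-Gordon model. arXiv:1409.5724.

\bibitem{HLV} Hinrichs B., Lampart J., Valent\'in Mart\'in J.: Ultraviolet renormalization of spin boson models I. Normal and 2-nilpotent interactions. arXiv:2502.04876.

\bibitem{KW} Kay B.S., Wald R.M.: Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon. Phys. Rep. \textbf{207}, 49--136 (1991).

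\bibitem{LRV} Lacoin H., Rhodes R., Vargas V.: A probabilistic approach of ultraviolet renormalisation in the boundary sine-Gordon model. arXiv:1903.01394.

\bibitem{Landulfo} Landulfo A.G.S.: Nonperturbative approach to relativistic quantum communication channels. Phys. Rev. D \textbf{93}, 104019 (2016).

\bibitem{Leggett} Leggett A.J., Chakravarty S., Dorsey A.T., Fisher M.P.A., Garg A., Zwerger W.: Dynamics of the dissipative two-state system. Rev. Mod. Phys. \textbf{59}, 1--85 (1987).

\bibitem{LH} Lin S.-Y., Hu B.L.: Backreaction and the Unruh effect: new insights from exact solutions of uniformly accelerated detectors. Phys. Rev. D \textbf{76}, 064008 (2007).

\bibitem{LS} Louko J., Satz A.: Transition rate of the Unruh-DeWitt detector in curved spacetime. Class. Quantum Grav. \textbf{25}, 055012 (2008).

\bibitem{PF} Papageorgiou M., Fraser D.: Eliminating the ``impossible'': recent progress on local measurement theory for quantum field theory. arXiv:2307.08524.

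\bibitem{PM} Polo-G\'omez J., Mart\'in-Mart\'inez E.: Non-perturbative method for particle detectors with continuous interactions. arXiv:2311.02174.

\bibitem{Rad} Radzikowski M.J.: Micro-local approach to the Hadamard condition in quantum field theory on curved space-time. Commun. Math. Phys. \textbf{179}, 529--553 (1996).

\bibitem{RS} Reed M., Simon B.: Methods of Modern Mathematical Physics I. Functional Analysis. Academic Press (1980).

\bibitem{SVW} Strohmaier A., Verch R., Wollenberg M.: Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh-Schlieder theorems. J. Math. Phys. \textbf{43}, 5514--5530 (2002).

\bibitem{TG} Tjoa E., Gray F.: The Unruh-DeWitt model and its joint interacting Hilbert space. arXiv:2402.05795.

\bibitem{Unruh} Unruh W.G.: Notes on black-hole evaporation. Phys. Rev. D \textbf{14}, 870 (1976).
\end{thebibliography}
\end{document}
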